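\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\ve{\varepsilon}
\def\wto{\rightharpoonup}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{Assumption}[theo]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Probabilistic representation for an irregular porous media type equation without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary:} The equation $dY_t=\Phi(u(t,Y_t))dW_t$, where $u(t,\cdot)$ is the law density of $Y_t$, represents the porous media type equation with coefficient $\beta(u)=\Phi^2(u)u$. Blanchard, R\"ockner and Russo proved that it is well-posed on $\R$ when $\beta$ is monotone and non-degenerate. We remove the monotonicity. A solution exists in every dimension, for every initial law and for every bounded Borel $\Phi$ which is non-degenerate at high densities. Only the gaps which no other part of the graph of $\beta$ overlaps have to be filled. We identify the closure of the set of solutions. For non-monotone $\beta$, uniqueness in law holds if and only if the initial law has a density bounded by an explicit threshold.

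{\bf AMS-classification}: 60H30, 60H10, 35K65, 35R25, 35R70.

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{PDE}
\partial_tu=\tfrac12\Delta\beta(u)\ \text{ on }]0,T[\times\R^d,\qquad u(0,\cdot)=m,\qquad \beta(r)=\Phi^2(r)\,r,
\end{equation}
where $d\ge1$ and $m$ is a probability measure, together with its probabilistic representation
\begin{equation}\label{SDE}
\left\{\begin{array}{l}
Y_t=Y_0+\int_0^t\Phi(u(s,Y_s))\,dW_s,\qquad Y_0\sim m,\\[1mm]
u(t,\cdot)\text{ is the law density of }Y_t.
\end{array}\right.
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion. We allow $\Phi$, and hence $\beta$, to depend also on $(t,x)$, but usually omit these variables. The following is our standing hypothesis.

\begin{Assumption}\label{A}
$\Phi:[0,T]\times\R^d\times\R_+\to\R_+$ is bounded and Borel, and there are $c_0,R>0$ such that $\Phi(t,x,r)\ge c_0$ for $r\ge R$.
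\end{Assumption}

The main theorem of Blanchard, R\"ockner and Russo \cite{BRR} gives existence and uniqueness in law for \eqref{SDE} when $d=1$, $m$ has a bounded density, $\Phi=\Phi(r)$ is bounded and bounded away from zero, and $\beta$ is \emph{monotone}, its jumps being filled. Smooth coefficients had been considered in \cite{JM}. Later work treats degenerate coefficients \cite{BRR2}, higher dimensions and drifts \cite{BR20,BR23,BLR}, and strong solutions \cite{Grube}; see the survey \cite{BIR}. This theory rests on the monotonicity of $\beta$, that is, on the parabolicity of \eqref{PDE}. Equation \eqref{SDE} makes sense without it. Monotonicity fails, for instance, when the particle slows down abruptly in crowded regions.

In that case \eqref{PDE} is a forward-backward equation. For cubic-like $\beta$, regularization produces Young measure solutions \cite{Plo}, which do not in general solve \eqref{PDE}. Infinitely many true weak solutions were constructed in dimension one by H\"ollig \cite{Hol}, for piecewise linear $\beta$, and by Zhang \cite{Zhang}, through differential inclusions. Kim and Yan \cite{KY} extended that approach to $\partial_tv={\rm div}\,A(\nabla v)$, which corresponds to \eqref{PDE} when $d=1$. These are the closest earlier results known to us. They concern continuous non-linearities of particular shapes and regular initial data. A different source of non-uniqueness for distribution dependent equations, namely a rough drift, is studied in \cite{Lu}.

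We now say what is meant by a solution. For $r>0$ put
\[
\beta_<(r)=\sup_{\rho<r}\beta(\rho),\qquad \beta_>(r)=\inf_{\rho>r}\beta(\rho).
\]
These functions are non-decreasing. Define the \emph{completed} and the \emph{relaxed} coefficient by
\begin{equation}\label{compl}
\beta^*(r)=\{\beta(r)\}\cup[\beta_<(r),\beta_>(r)],\qquad
\widehat\beta(r)=[\beta_>(r-),\beta_<(r+)],
\end{equation}
and $\beta^*(0)=\widehat\beta(0)=\{0\}$. The first interval is empty when $\beta_<(r)>\beta_>(r)$. The graph of $\widehat\beta$ is the region between the two monotone envelopes of $\beta$.

\begin{defi}\label{Dsol}
A continuous process $Y$ is a {\bf solution} of \eqref{SDE} if $Y_0\sim m$, $Y_t$ has a law density $u(t,\cdot)$ for a.e.\ $t$, and there is a bounded Borel $\chi\ge0$ such that
\[
Y_t=Y_0+\int_0^t\chi(s,Y_s)\,dW_s\ \text{ (weakly)},\qquad \chi^2u\in\beta^*(u)\quad dt\otimes dx\text{-a.e.}
\]
It is a {\bf relaxed solution} if this holds with $\widehat\beta$ in place of $\beta^*$.
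\end{defi}

\begin{rem}\label{Rcompl}
For monotone $\beta$, both $\beta^*$ and $\widehat\beta$ are the filled graph used in \cite{BRR}. On the other hand, if
\[
\liminf_{\rho\downarrow r}\Phi(\rho)\le\Phi(r)\le\limsup_{\rho\uparrow r}\Phi(\rho)\qquad\text{for all }r>0,
\]
then $\beta^*=\beta$, and a solution satisfies \eqref{SDE} literally. This covers every $\Phi$ which is continuous or non-increasing in $r$, and also $\Phi=1+1_{\mathbb Q}$.
\end{rem}

Our results are the following.
\begin{enumerate}
\item Under Assumption \ref{A}, equation \eqref{SDE} has a solution for every $d$ and every $m$. The closure of the set of laws of solutions is exactly the set of laws of relaxed solutions (Theorem \ref{Main}).
\item Let $\Phi=\Phi(r)$, let $\beta$ be non-monotone, and put
\begin{equation}\label{rstar}
r_*=\inf\{\rho:\ \beta(\rho)>\beta(\rho')\text{ for some }\rho'>\rho\}.
\end{equation}
The solution is unique in law if and only if $m\le r_*\,dx$. Otherwise there are infinitely many solutions. For monotone $\beta$ uniqueness holds whenever $m\in H^{-1}(\R^d)$, which is no restriction if $d=1$ (Theorem \ref{Threshold}). This contains the well-posedness result of \cite{BRR}.
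\item For continuous $\Phi=\Phi(r)$ and bounded densities, Assumption \ref{A} can be replaced by the unboundedness of $\beta$ (Corollary \ref{Cor}).
\item For $\Phi=\Phi(r)$, if \eqref{compl} adds an interval of positive length at $r_0$, then the uncompleted equation has no solution unless $m\le r_0\,dx$ (Proposition \ref{Gap}).
\end{enumerate}

As an example, let $\Phi=\Phi_1$ on $[0,e_c]$ and $\Phi=\Phi_2$ on $]e_c,\infty[$, with positive constants $\Phi_1,\Phi_2$. The case $\Phi_1<\Phi_2$ is the threshold model of \cite{BRR}. If $\Phi_1>\Phi_2$, then $r_*=e_c\Phi_2^2/\Phi_1^2$. For an initial density $u_0$ with $r_*<\|u_0\|_\infty\le e_c$, the process $Y_0+\Phi_1W$ is a solution, but it is one of infinitely many.

The existence proof is a form of convex integration. We use the Baire category method \cite{DM} in Kirchheim's version by points of continuity \cite{Kir}, and the controlled weak convergence of M\"uller and \v Sver\'ak \cite{MS}. These methods usually perturb a regular subsolution lying in the interior of the relaxed set, and such a subsolution is not available here. Instead, we regard a relaxed solution as the solution of a \emph{monotone} equation whose graph depends measurably on $(t,x)$. We let that graph oscillate and solve again. The error is controlled by the $H^{-1}$ estimate which underlies \cite{BC} and \cite{BRR}.

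Section 2 collects a priori estimates and some plane geometry. Section 3 solves \eqref{PDE}, and Section 4 deals with \eqref{SDE}.

\section{Preliminaries}

We write $Q_\tau=]\tau,T[\times\R^d$, $Q=Q_0$ and $y=(t,x)$. Measurability on $Q$ is in the sense of Lebesgue. By Assumption \ref{A} there are $\Lambda\ge c>0$ and $C_0\ge0$ such that the graphs of all the $\beta(y,\cdot)$ lie in the closed convex set
\[
\cC=\{(r,b)\in\R_+^2:\ cr-C_0\le b\le\Lambda r\}.
\]
Let $\cH=L^2(Q,t^d\,dt\,dx;\R^2)$.

\begin{defi}
A {\bf flow} on $Q_\tau$ starting from $\mu$ is a measurable map $w=(u,\eta):Q_\tau\to\cC$ with the following property. There is a weakly continuous family of probability measures $(u_t)_{t\in[\tau,T]}$ such that $u_t=u(t,x)dx$ for a.e.\ $t$, and
\begin{equation}\label{weak}
\langle u_t,\varphi\rangle=\langle\mu,\varphi\rangle+\frac12\int_\tau^t\!\!\int\eta\,\Delta\varphi,\qquad t\in[\tau,T],\ \varphi\in C_c^\infty(\R^d).
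\end{equation}
\end{defi}

\begin{lemma}\label{Lapriori}
\begin{enumerate}
\item The flows on $Q$ form a bounded subset of $\cH$, and they satisfy $u_t\in H^{-1}$ for $t>0$.
\item If $\mu\in H^{-1}$, the flows on $Q_\tau$ starting from $\mu$ are bounded in $L^2(Q_\tau)$.
\item Let flows $w_k$ converge weakly to $w$ in $\cH$, or in $L^2(Q_\tau)$, and let their initial laws converge weakly to $\mu$. Then $w$ is a flow starting from $\mu$, and the marginals converge weakly at every time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\ge0$ be the kernel of $(1-\Delta)^{-1}$ and $\phi_\ve$ a Gaussian mollifier. Put $e(t)=\langle G*\phi_\ve*u_t,u_t\rangle$ and $q(t)=\langle\phi_\ve*u_t,u_t\rangle$. Equation \eqref{weak} extends to $\varphi\in C_b^2$, and gives
\[
e'=\langle G*\phi_\ve*u,\eta\rangle-\langle\phi_\ve*u,\eta\rangle\le\Lambda e-cq+C_0 .
\]
Gronwall's lemma and $\ve\to0$ prove 2. Since $|\hat u_t|\le1$, splitting the frequencies at $|\xi|=\rho$ yields $e\le C\rho^d+\rho^{-2}q$. With $\rho^{-2}=ct/(2d+2\Lambda T)$ we obtain
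\[
(t^de)'+\tfrac c2\,t^dq\le Ct^{d/2-1}.
\]
Integrating and letting $\ve\to0$ proves 1.

In 3., the right-hand side of \eqref{weak} converges, because $\int\eta_k(t,x)dx\le\Lambda$ controls small times. Thus the marginals converge vaguely to sub-probability measures which satisfy \eqref{weak} and have density $u(t,\cdot)$ for a.e.\ $t$. By convexity $w\in\cC$ a.e., so $\eta$ is integrable. Cut-off functions in \eqref{weak} then show that the mass is one.
\end{proof}

Put $\|z\|_*^2=(2\pi)^{-d}\int|\xi|^{-2}|\hat z(\xi)|^2d\xi\in[0,\infty]$.

\begin{lemma}\label{Lenergy}
Let $z,\zeta\in L^2(Q_\tau)$ and $z(t)=z(\tau)+\frac12\Delta\int_\tau^t\zeta$ for all $t$. Then
\[
\|z(t)\|_*^2+\int_\tau^t\!\!\int z\zeta=\|z(\tau)\|_*^2 .
\]
\end{lemma}

\begin{proof}
For a.e.\ $\xi$ we have $\partial_t|\hat z|^2=-|\xi|^2\,{\rm Re}(\bar{\hat z}\hat\zeta)$. Divide by $|\xi|^2$ and integrate.
\end{proof}

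Following Minty \cite{Minty}, we parametrize monotone graphs by $s=r+b$. A {\bf profile} is a non-decreasing $1$-Lipschitz function $g$ on $\R_+$ whose {\bf curve} $\{(s-g(s),g(s)):s\ge0\}$ lies in $\cC$. The curves are the filled graphs of non-decreasing functions which are contained in $\cC$. In particular, two points of one curve satisfy $(r-r')(b-b')\ge0$. Two profiles $g_1\le g_2$ bound the {\bf tube}
\[
\cT(g_1,g_2)=\{(r,b)\in\R^2_+:\ g_1(r+b)\le b\le g_2(r+b)\}.
\]
A point $(r,b)$ of the tube is {\bf pinched} if $g_1(r+b)=g_2(r+b)$. Profiles and tubes may depend measurably on $y$.

For $p=(r,b)$ let
\[
\ell_p(s)=\min(s-r,b),\qquad h_p(s)=\max(s-r,b).
\]
These are the smallest and the largest non-decreasing $1$-Lipschitz function with value $b$ at $r+b$. Each describes a horizontal and a vertical ray meeting at $p$. If $p\in\cT(g_1,g_2)$, then
\begin{equation}\label{through}
\max(g_1,\ell_p)\qquad\text{and}\qquad\min(g_2,h_p)
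\end{equation}
are profiles whose curves lie in the tube and pass through $p$.

Let $g^-$ and $g^+$ be the profiles of the filled graphs of $\beta_>$ and $\beta_<$, respectively. Then $g^-\le g^+$, and $\cT:=\cT(g^-,g^+)$ is the graph of $\widehat\beta$. Denote by $\cR$ the set of its pinched points.

\begin{lemma}\label{Lgeom}
There are measurable maps $p_i:Q\to\R^2$, $i\ge1$, such that $p_i(y)$ lies in the graph of $\beta(y,\cdot)$ and
\[
g^+=\sup_i\ell_{p_i},\qquad g^-=\inf_ih_{p_i}.
\]
Moreover $\cR=\{(0,0)\}\cup\{(r,b):r>0,\ \beta_<(r)\le b\le\beta_>(r)\}$. Hence the graph of $\beta^*$ is the union of $\cR$ and the graph of $\beta$, and is contained in $\cT$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{envel}
g^+(s)=\sup_{\rho\ge0}\min(s-\rho,\beta(\rho)),\qquad g^-(s)=\inf_{\rho\ge0}\max(s-\rho,\beta(\rho)).
\end{equation}
Let $s>0$, $b=g^+(s)$ and $r=s-b$, so that $\beta_<(r-)\le b\le\beta_<(r+)$. For $\rho<r$ we have $\beta(\rho)\le b$, and for $\rho\ge r$ we have $s-\rho\le b$. For each $\ve>0$ there is $\rho<r+\ve$ with $\beta(\rho)>b-\ve$. This proves the first formula, and the second is symmetric.

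By \eqref{envel}, $g^+(r+b)\le b$ means $\beta_<(r)\le b$, and $g^-(r+b)\ge b$ means $\beta_>(r)\ge b$. This identifies $\cR$.

Let $(O_i)$ be a countable base of $\R^2$. The set $\{(y,\rho):(\rho,\beta(y,\rho))\in O_i\}$ is Borel. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, it has a universally measurable section $\rho_i(y)$ over its projection. Put $\rho_i=0$ elsewhere. The points $p_i=(\rho_i,\beta(\rho_i))$ are dense in the graph of $\beta$ for every $y$, so they suffice in \eqref{envel}.
\end{proof}

We approximate $\cT$ from inside. Let $g^0=\frac12(g^-+g^+)$ and, for $n\in\N=\{1,2,\dots\}$,
\[
g_n^+=\max(g^0,\ell_{p_1},\dots,\ell_{p_n}),\quad g_n^-=\min(g^0,h_{p_1},\dots,h_{p_n}),\quad \cT_n=\cT(g_n^-,g_n^+).
\]
Set $\cT_\infty=\cT$, $Z_n=\{p_1,\dots,p_n\}$ and
\[
S_n=\big\{(r,b):\ b=g^0(r+b)\in\{g_n^-(r+b),\,g_n^+(r+b)\}\big\}.
\]

\begin{lemma}\label{Lseg}
The sets $S_n$ are closed and decrease to $\cR$. A point of $\cT_n\setminus(Z_n\cup S_n)$ is not pinched in $\cT_n$, and is the midpoint of a non-trivial horizontal or vertical segment contained in $\cT_n$.
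\end{lemma}

\begin{proof}
The first assertion holds because $g_n^\pm\to g^\pm$ monotonically, and $g^0$ equals one of $g^\pm$ only where $g^-=g^+$. Pinched points of $\cT_n$ belong to $S_n$.

Let $(r,b)\in\cT_n\setminus(Z_n\cup S_n)$ and $s=r+b$. If $g_n^-(s)<b<g_n^+(s)$, the point is interior. If $b=g_n^+(s)$, then $b>g^0(s)$, so $b=\ell_{p_i}(s)$ for some $i\le n$. The point then lies on one of the two open rays of $\ell_{p_i}$, and near it that ray stays between $g^0$ and $g_n^+$. The case $b=g_n^-(s)$ is symmetric.
\end{proof}

\section{A porous media equation with non-monotone coefficients}

We begin with monotone graphs which depend measurably on $y$. The argument is classical.

\begin{prop}\label{Pmon}
Let $\tau\in[0,T[$, let $\mu\in H^{-1}$ be a probability measure, and let $\gamma=\gamma(y,\cdot)$ be a measurable family of profiles. There is a unique flow on $Q_\tau$ which starts from $\mu$ and lies a.e.\ on the curve of $\gamma$, i.e.\ $\eta=\gamma(u+\eta)$.

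If all the curves pass through a point $(r_1,b_1)$ with $b_1>0$, and $\mu\le r_1dx$, then $u\le r_1$ and $\eta\le b_1$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemmas \ref{Lapriori} and \ref{Lenergy}.

1. \emph{Regularization.} Take $\kappa=\Lambda/(1+\Lambda)$. For the last assertion take instead $\kappa=b_1/(r_1+b_1)$, and decrease $c$ if necessary so that $s\mapsto\kappa s$ is a profile. The curve of $(1-\ve)\gamma(s)+\ve\kappa s$ is the graph of a function $B(y,\cdot)$ with $B(y,0)=0$ and slopes in $[1/L,L]$, for some $L=L(\ve)>1$. Put $B(y,r)=r$ for $r<0$. The equation $\partial_tu=\frac12\Delta B(u)$, $u(\tau)=\mu$, reads
\begin{equation}\label{fixed}
u=e^{L(t-\tau)\Delta/2}\mu+{\mathcal A}\big(u-B(u)/L\big),\quad
{\mathcal A}f(t)=-\frac L2\int_\tau^t\Delta e^{L(t-t')\Delta/2}f(t')dt'.
\end{equation}
The first term belongs to $L^2(Q_\tau)$. At each frequency $\xi$, $\mathcal A$ is a time convolution with a kernel of mass at most one, so $\|{\mathcal A}\|\le1$ on $L^2(Q_\tau)$. The map $r\mapsto r-B(r)/L$ has Lipschitz constant at most $1-L^{-2}$. Hence \eqref{fixed} has a unique solution $u^\ve\in L^2(Q_\tau)$. Set $\eta^\ve=B(u^\ve)$.

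2. \emph{Bounds.} Write $\eta^\ve=\alpha u^\ve$ with $1/L\le\alpha\le L$. By the same contraction estimate, $u^\ve$ is the $L^2$ limit of the solutions of $\partial_tv=\frac12\Delta(\alpha_jv)$, $v(\tau)=\mu_j$, where $\alpha_j,\mu_j$ are mollifications of $\alpha,\mu$. These are smooth probability densities. So $u^\ve\ge0$ and, as in Lemma \ref{Lapriori} 3., $w^\ve=(u^\ve,\eta^\ve)$ is a flow.

For the upper bound write $\eta^\ve-b_1=\alpha(u^\ve-r_1)$, with a new $\alpha\in[1/L,L]$, extended by $b_1/r_1$ outside $Q_\tau$. Then $b_1-\alpha r_1=\eta^\ve-\alpha u^\ve\in L^2$. Thus $u^\ve$ is the $L^2$ limit of the solutions of $\partial_tv=\frac12\Delta(\alpha_jv+b_1-\alpha_jr_1)$, $v(\tau)=\mu_j$. The classical maximum principle applied to $r_1-v$ gives $v\le r_1$. Therefore $u^\ve\le r_1$ and $\eta^\ve\le b_1$.

3. \emph{Limit.} By Lemma \ref{Lapriori}, along a sequence $\ve\to0$, $w^\ve$ converges weakly in $L^2$ to a flow $w$, and $\iint u^\ve\eta^\ve$ has a limit $I$. Lemma \ref{Lenergy} gives $\iint(u^\ve-u^{\ve'})(\eta^\ve-\eta^{\ve'})\le0$. Letting $\ve'\to0$ and then $\ve\to0$, we get $I\le\iint u\eta$.

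Put $\bar\eta=\gamma(u+\eta)$ and $\bar u=u+\eta-\bar\eta$. The point $(\bar u,\bar\eta)$ is on the curve of $\gamma$, and $w^\ve$ is within $C\ve|w^\ve|$ of that curve. Consequently
\[
0\le\lim\iint(u^\ve-\bar u)(\eta^\ve-\bar\eta)\le\iint(u-\bar u)(\eta-\bar\eta)=-\iint(\eta-\bar\eta)^2 .\qedhere
\]
\end{proof}

The next lemma is a case of compensated compactness \cite{Tar}.

\begin{lemma}\label{Lcc}
Let $v_k=(z_k,\zeta_k)\wto0$ in $L^2(Q_\tau)$, with $\partial_tz_k=\frac12\Delta\zeta_k$. Let $D\subset Q_\tau$ be open and $\varphi\in C_c^\infty(D)$. There are $\psi_k\in C_c^\infty(D)$ such that $\varphi v_k-(\Delta\psi_k,2\partial_t\psi_k)\to0$ in $L^2$. In particular $\iint\varphi^2z_k\zeta_k\to0$.
\end{lemma}

\begin{proof}
We have $z_k\wto0$ in $L^2(Q_\tau)$ and $\partial_tz_k\wto0$ in $L^2(\tau,T;H^{-2})$. So the traces $z_k(\tau)$ tend weakly to $0$ in $H^{-1}$, and $G*z_k(\tau)\to0$ in $L^2_{\rm loc}$. The function $V_k(t)=\frac12\int_\tau^t\zeta_k-G*z_k(\tau)$ satisfies
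\[
2\partial_tV_k=\zeta_k,\qquad\Delta V_k=z_k-G*z_k(\tau).
\]
Thus $V_k$, $\partial_tV_k$ and $D_x^2V_k$ tend weakly to zero in $L^2$. By Rellich's theorem and interpolation, $V_k$ and $\nabla V_k$ tend to zero in $L^2_{\rm loc}$. Take for $\psi_k$ a fine mollification of $\varphi V_k$. The last assertion follows from $\iint\Delta\psi_k\,\partial_t\psi_k=0$.
\end{proof}

Tubes are in general not convex, but they are preserved under weak limits of flows.

\begin{prop}\label{Pclosed}
Let flows $w_k$ take their values a.e.\ in a measurable family of tubes $\cT(g_1,g_2)$, and let $w_k\wto w$ in $\cH$. Then $w\in\cT(g_1,g_2)$ a.e.
\end{prop}

\begin{proof}
Let $F(z,\zeta)=z_-\zeta_+$, where $z_-=\max(-z,0)$.

1. For every open cube $D\subset\R^{1+d}$, $\psi\in C_c^\infty(D)$ and $(\bar z,\bar\zeta)\in\R^2$ we show that
\begin{equation}\label{qc}
F(\bar z,\bar\zeta)\le[F(z,\zeta)],\qquad z=\bar z+\Delta\psi,\quad\zeta=\bar\zeta+2\partial_t\psi,
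\end{equation}
where $[\cdot]$ is the mean over $D$. This is a parabolic analogue of quasiconvexity results in \cite{Sve,Mul}.

We may assume $\bar z<0<\bar\zeta$, and we regard $D$ as a torus. For a smooth periodic $\alpha>0$ there is a smooth periodic $\pi>0$ with $[\pi]=1$ and $2\partial_t\pi+\Delta(\alpha\pi)=0$. Up to time reversal, it is the time-periodic law density of a non-degenerate diffusion on the torus. Put $A=[\alpha\pi]$. By the equation, ${\rm Re}(\bar{\hat\pi}\,\widehat{\alpha\pi})=0$ at every non-zero space-time frequency, so $[\alpha\pi^2]=A$. Also $[\pi(2\partial_t\psi-\alpha\Delta\psi)]=0$. Therefore
\[
2(A\bar\zeta|\bar z|)^{1/2}\le\bar\zeta+A|\bar z|=[\pi(\zeta-\alpha z)]\le A^{1/2}\big[(\zeta-\alpha z)_+^2/\alpha\big]^{1/2}.
\]
Hence $4F(\bar z,\bar\zeta)\le[(\zeta-\alpha z)_+^2/\alpha]$, and by approximation this holds for continuous periodic $\alpha>0$. Take $\alpha=(\zeta_++\delta)/(|z|+\delta)$. Then $\zeta-\alpha z\le\alpha(2z_-+\delta)$, so
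\[
(\zeta-\alpha z)_+^2/\alpha\le2(\zeta_++\delta)(2z_-+\delta).
\]
Letting $\delta\to0$ gives \eqref{qc}.

2. Fix a rational $s\ge0$, and let $p(y)$ be the point of parameter $s$ on the curve of $g_2(y,\cdot)$. Put $f=w-p$ and $v_k=w_k-w$. Since $g_2\le h_p$, we have $F(f+v_k)=0$ a.e. Along a subsequence, $(|f|^2+|v_k|^2)dy$ converges vaguely on $Q$ to a Radon measure $\sigma$.

Let $D$ be a cube with closure in $Q$ and $\sigma(\partial D)=0$, let $\bar f\in\R^2$, and let $\varphi\in C_c^\infty(D)$ with $0\le\varphi\le1$. We use the bound $|F(v)-F(v')|\le C|v-v'|(|v|+|v'|)$. With Lemma \ref{Lcc} and \eqref{qc}, it gives $F(\bar f)\le\liminf_k[F(\bar f+\varphi v_k)]$. Comparing with $F(f+v_k)=0$ and letting $\varphi\uparrow1_D$, we find
\[
F(\bar f)\le C\,\big[|f-\bar f|^2\big]^{1/2}\big(\sigma(D)/|D|+|\bar f|^2\big)^{1/2}.
\]
Take $\bar f=f(y)$ and shrink $D$ to its centre $y$. For a.e.\ $y$ the right-hand side tends to zero, so $F(w-p)=0$ a.e.

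If $\eta>g_2(u+\eta)$ at some $y$, then $F(w-p)>0$ there for rational $s$ close to $u+\eta$. Thus $\eta\le g_2(u+\eta)$ a.e. The lower bound follows in the same way from $F(p-w_k)=0$, with $p$ on the curve of $g_1$.
\end{proof}

From now on $m$ is fixed. For a measurable $n:Q\to\N\cup\{\infty\}$, let $\cK_n$ be the set of flows on $Q$ which start from $m$ and satisfy $w(y)\in\cT_{n(y)}(y)$ a.e. Write $\cK=\cK_\infty$. By Lemma \ref{Lapriori} and Proposition \ref{Pclosed}, these sets are compact and metrizable in the weak topology of $\cH$. Moreover $\cK\neq\emptyset$: apply Proposition \ref{Pmon} to $g^0$ and to mollifications of $m$, and take a weak limit point.

The following lemma turns pointwise modifications of a flow into flows. Let $\theta(s)={\rm sign}\sin s$. With the two directions $\nu=(-1,0)$ and $\nu=(0,1)$ we associate, respectively,
\[
\theta_k^\nu(t,x)=\theta(kx_1)\qquad\text{and}\qquad\theta_k^\nu(t,x)=\theta(kt).
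\]

\begin{lemma}\label{Lcorr}
Let $w$ be a flow on $Q$ and $\tau\in]0,T[$. Let $\gamma_k$ be measurable families of profiles on $Q_\tau$, and let $\tilde w_k$ lie on the curve of $\gamma_k$. Assume one of the following:
\begin{itemize}
\item[(a)] $\tilde w_k\to w$ in $L^2(Q_\tau)$;
\item[(b)] $\tilde w_k=w+\delta1_E\theta_k^\nu\nu$, where $\delta>0$ and $E\subset Q_\tau$ is bounded and measurable.
\end{itemize}
Let $w_k$ be the flow which equals $w$ up to time $\tau$ and then lies on the curve of $\gamma_k$. Then $w_k\wto w$ in $\cH$.
\end{lemma}

\begin{proof}
The flow $w_k$ exists by Proposition \ref{Pmon}, since $u_\tau\in H^{-1}$. The pairs $(z_k,\zeta_k)=w_k-w$ are bounded in $L^2(Q_\tau)$. Write $\tilde w_k-w=(\tilde z_k,\tilde\zeta_k)$. Monotonicity gives $(z_k-\tilde z_k)(\zeta_k-\tilde\zeta_k)\ge0$. So, by Lemma \ref{Lenergy},
\begin{equation}\label{err}
\|z_k(t)\|_*^2\le\int_\tau^t\!\!\int\big(\tilde z_k\tilde\zeta_k-\tilde z_k\zeta_k-\tilde\zeta_kz_k\big).
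\end{equation}
We show that the right-hand side tends to zero. This is clear in case (a).

In case (b), $\tilde z_k\tilde\zeta_k=0$. After approximating the indicator of $E\cap(]\tau,t[\times\R^d)$ in $L^2$, it suffices to check that
\[
\iint\varphi\,\theta(kx_1)\zeta_k\to0\quad\text{and}\quad\iint\varphi\,\theta(kt)z_k\to0,\qquad\varphi\in C_c^\infty(Q_\tau).
\]
Let $\Theta$ be periodic with $\Theta''=\theta$. Testing $\partial_tz_k=\frac12\Delta\zeta_k$ with $k^{-2}\Theta(kx_1)\varphi$ and with $k^{-1}\Theta'(kt)\varphi$ shows that both integrals are $O(1/k)$.

Thus $z_k\wto0$. Every weak limit point of $(\zeta_k)$ is then harmonic in $x$ and square integrable, hence zero.
\end{proof}

\begin{lemma}\label{Lgeneric}
The flows $w\in\cK_n$ such that $w\in Z_n\cup S_n$ a.e.\ on $\{n<\infty\}$ are weakly dense in $\cK_n$.
\end{lemma}

\begin{proof}
The norm of $\cH$ is lower semicontinuous on the compact metrizable space $\cK_n$. By Baire's theorem its points of continuity are dense. Let $w=(u,\eta)$ be one of them. Then every sequence in $\cK_n$ which converges weakly to $w$ converges strongly.

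Suppose that $w$ does not have the stated property, and put $s=u+\eta$. By Lemma \ref{Lseg} there are $\tau,\delta>0$, one of the two directions $\nu$, and a bounded set $E\subset Q_\tau\cap\{n<\infty\}$ of positive measure, such that
\[
w\pm\delta\nu\in\cT_n\quad\text{and}\quad g_n^-(s)<g_n^+(s)\qquad\text{on }E.
\]
On $E$ consider the profiles
\[
\gamma^+=\min(g_n^+,h_{w+\delta\nu}),\qquad\gamma^-=\max(g_n^-,\ell_{w-\delta\nu}).
\]
Their curves lie in $\cT_n$ and pass through $w+\delta\nu$ and $w-\delta\nu$, respectively. For either direction,
\[
\gamma^+(s)=\min(g_n^+(s),\eta+\delta)\ge\eta\ge\max(g_n^-(s),\eta-\delta)=\gamma^-(s),
\]
and at least one of the two inequalities is strict.

Let $\gamma_k=\gamma^\pm$ on $E\cap\{\theta_k^\nu=\pm1\}$. On $Q_\tau\setminus E$ let $\gamma_k$ be a profile in $\cT_n$ through $w$, as in \eqref{through}. Lemma \ref{Lcorr} (b) gives $w_k\in\cK_n$ with $w_k\wto w$, and hence $w_k\to w$ strongly. But $\eta_k=\gamma_k(u_k+\eta_k)$, so $|\gamma_k(s)-\eta|\le3|w_k-w|$ on $E$, whereas
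\[
\int_E|\gamma_k(s)-\eta|\,dy\longrightarrow\frac12\int_E\big(\gamma^+(s)-\gamma^-(s)\big)dy>0 .
\]
This is a contradiction.
\end{proof}

We can now solve \eqref{PDE}. The graph of $\beta$ need not be closed, so it is not enough to approach it. We arrange that at almost every point the approximations either end up in a finite subset of the graph or converge to a point of $\cR$.

\begin{theo}\label{TPDE}
The flows starting from $m$ with $\eta\in\beta^*(u)$ a.e.\ form a weakly dense subset of the non-empty compact set $\cK$.
\end{theo}

\begin{proof}
Let $\Pi_j$ be the orthogonal projection in $\cH$ onto the functions which vanish outside $]0,T[\times[-2^j,2^j]^d$ and are constant on the dyadic boxes with sides $T2^{-j}$ in time and $2^{-j}$ in space. These projections increase and have finite rank. By martingale convergence, $\Pi_jf\to f$ in $\cH$ and a.e., for every $f\in\cH$.

Fix $w_0\in\cK$ and $\ve>0$. Put $n_0\equiv\infty$ and $\tau_k=T2^{-k}$. We construct $n_k$ and $w_k\in\cK_{n_k}$ such that $\{n_k<\infty\}=Q_{\tau_k}$ and $w_k\in Z_{n_k}\cup S_{n_k}$ a.e.\ on $Q_{\tau_k}$.

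Given $n_k$ and $w_k$, choose $j_k$, larger than the previous such indices, with
\begin{equation}\label{c1}
\|w_k-\Pi_{j_k}w_k\|_\cH\le\ve2^{-k}.
\end{equation}
For an integer $N$ to be chosen, define
\[
n_{k+1}=\begin{cases}
n_k&\text{if }t>\tau_k\text{ and }w_k\in Z_{n_k},\\
n_k+1&\text{if }t>\tau_k\text{ and }w_k\notin Z_{n_k},\\
N&\text{if }\tau_{k+1}<t\le\tau_k,\\
\infty&\text{if }t\le\tau_{k+1}.
\end{cases}
\]
Project $w_k$ onto $\cT_{n_{k+1}}$ along the lines $r+b={\rm const}$. This changes $w_k$ only for $\tau_{k+1}<t\le\tau_k$. By dominated convergence, the projection tends to $w_k$ in $L^2(Q_{\tau_{k+1}})$ as $N\to\infty$. By \eqref{through} and Lemma \ref{Lcorr} (a), $\cK_{n_{k+1}}$ meets any given weakly open neighbourhood of $w_k$ when $N$ is large. By Lemma \ref{Lgeneric} we can therefore choose $N$ and $w_{k+1}$ with the required properties and
\begin{equation}\label{c2}
\|\Pi_{j_k}(w_{k+1}-w_k)\|_\cH\le\ve2^{-k}.
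\end{equation}

Let $w\in\cK$ be a weak limit point of $(w_k)$. Summing \eqref{c2} gives $\|\Pi_{j_k}(w-w_k)\|_\cH\le2\ve2^{-k}$. We may take $j_0$ arbitrarily large and $\ve$ arbitrarily small, so $w$ can be placed in any weak neighbourhood of $w_0$. Together with \eqref{c1}, the same bound yields $\sum_k\|\Pi_{j_k}w-w_k\|_\cH<\infty$. Hence the whole sequence $(w_k)$ converges to $w$ a.e.

For a.e.\ $y$, the sequence $n_k(y)$ is eventually finite and non-decreasing. Suppose that it is eventually equal to some $n$. Then $w_k(y)\in Z_n(y)$ for all large $k$. This set is finite, so it contains $w(y)$, which therefore lies in the graph of $\beta(y,\cdot)$.

Otherwise $n_k(y)\to\infty$, and $w_k(y)\in S_{n_k(y)}(y)$ for infinitely many $k$. Then $w(y)\in\cR(y)$ by Lemma \ref{Lseg}. In both cases $\eta\in\beta^*(u)$ at $y$, by Lemma \ref{Lgeom}.
\end{proof}

\section{The probabilistic representation}

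\subsection{The general case}

We use the superposition principle in the following form \cite{Fig}, \cite[Theorem 2.5]{Tre}. Let $a\ge0$ be bounded and Borel, and let $(u_t)$ be a weakly continuous family of probability measures solving $\partial_tu=\frac12\Delta(au)$. Then the martingale problem for $\frac12a\Delta$ has a solution with marginals $u_t$. Its use for equations like \eqref{SDE} is due to Barbu and R\"ockner, see \cite{BR20}.

\begin{prop}\label{Plaw}
Let $w\in\cK$, and let $a$ be a Borel version of $1_{\{u>0\}}\eta/u$ with values in $[0,\Lambda]$. There is exactly one law $P_w$ on $C([0,T];\R^d)$ which solves the martingale problem for $\frac12a\Delta$ and has marginals $u_t$. The map $w\mapsto P_w$ is continuous for the weak topologies, and different flows have different families of marginals.
\end{prop}

\begin{proof}
Existence is the superposition principle. Let $P,P'$ be two such laws which give the same distribution to $(Y_{t_1},\dots,Y_{t_k})$, where $0<t_1<\dots<t_k=\tau$. This holds for $k=1$. Let $H$ be a Borel function of these variables with values in $[0,1]$, and put
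\[
z(t)=E_P[H;Y_t\in\cdot\,]-E_{P'}[H;Y_t\in\cdot\,].
\]
Then $|z|\le u$, $z(\tau)=0$, and $\partial_tz=\frac12\Delta(az)$ on $Q_\tau$. Lemma \ref{Lenergy} gives $z=0$, as in the linear uniqueness theorem of \cite{BRR}. By induction on $k$, $P=P'$.

If two flows have the same marginals, then $\int_0^t(\eta-\eta')$ is harmonic and integrable, so $\eta=\eta'$.

Finally, let $w_k\wto w$. The laws $P_{w_k}$ are tight, since their coefficients $a_k$ are bounded by $\Lambda$. Let $P$ be the limit of a subsequence; its marginals are $u_t$. Fix $\tau>0$ and a continuous functional $H$ of the path up to time $\tau$, with values in $[0,1]$. On $Q_\tau$ let $u_k^H$ be the density of $E_{P_{w_k}}[H;Y_t\in\cdot\,]$, and let $\eta_k^H=a_ku_k^H$. Then $\partial_tu^H_k=\frac12\Delta\eta_k^H$. Along a further subsequence $(u_k^H,\eta_k^H)\wto(u^H,\eta^H)$ in $L^2(Q_\tau)$. Here $u^H$ is the density of $E_P[H;Y_t\in\cdot\,]$, and $0\le\eta^H\le\eta$.

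For $\lambda\in\mathbb Q$ we have $(u_k^H-\lambda u_k)(\eta_k^H-\lambda\eta_k)\ge0$. By Lemma \ref{Lcc} this passes to the limit:
\[
(u^H-\lambda u)(\eta^H-\lambda\eta)\ge0\quad\text{a.e.}
\]
Where $\eta>0$, the two roots of this polynomial in $\lambda$ must coincide. Where $\eta=0$, also $\eta^H=0$. Hence $\eta^H=au^H$ a.e. For $\varphi\in C_c^\infty(\R^d)$ and $t>\tau$ it follows that
\[
E_P\big[H(\varphi(Y_t)-\varphi(Y_\tau))\big]=\frac12\int_\tau^t\!\!\int\eta^H\Delta\varphi=\frac12E_P\Big[H\int_\tau^t(a\Delta\varphi)(t',Y_{t'})dt'\Big].
\]
This extends to $\tau=0$ by continuity. So $P$ solves the martingale problem, and $P=P_w$.
\end{proof}

We call $w\in\cK$ {\bf rigid} if $w\in\cR$ a.e.

\begin{theo}\label{Main}
Suppose that Assumption \ref{A} holds. Let $d\ge1$ and let $m$ be any probability measure on $\R^d$.
\begin{enumerate}
\item Equation \eqref{SDE} has a solution.
\item The set of laws of relaxed solutions is compact, and it is the closure of the set of laws of solutions.
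\item If there is a rigid flow and $m\in H^{-1}$, the solution is unique in law, even among relaxed solutions.
\item If there is no rigid flow, there are infinitely many solutions, with pairwise different families of marginals, and none of their laws is isolated.
\end{enumerate}
\end{theo}

\begin{proof}
If $Y$ is a relaxed solution, It\^o's formula shows that $w=(u,\chi^2u)$ belongs to $\cK$, and $Y$ has law $P_w$. Conversely, each $P_w$ is the law of a relaxed solution with $\chi=\sqrt a$. Solutions correspond to the flows with $\eta\in\beta^*(u)$. Thus 1.\ and 2.\ follow from Theorem \ref{TPDE} and Proposition \ref{Plaw}.

For 3., let $w$ be rigid and $w'\in\cK$. Every curve in $\cT(y)$ through $w'(y)$ passes through the pinched point $w(y)$. So $(u-u')(\eta-\eta')\ge0$ a.e. Both flows belong to $L^2(Q)$, and Lemma \ref{Lenergy} gives $u=u'$. Hence $w=w'$.

For 4., it suffices by Theorem \ref{TPDE} and Proposition \ref{Plaw} to show that no $w\in\cK$ is isolated. Since $w$ is not rigid, there are $\tau>0$ and $g\in\{g^-,g^+\}$ such that $\eta\ne g(u+\eta)$ on a subset of $Q_\tau$ of positive measure. Let $\gamma$ be a profile in $\cT$ through $w$, and put $\gamma_k=(1-\frac1k)\gamma+\frac1kg$. Apply Lemma \ref{Lcorr} (a), with $\tilde w_k$ the point of parameter $u+\eta$ on the curve of $\gamma_k$. We obtain $w_k\in\cK$ with $w_k\wto w$. On the subset above, $w$ is not on the curve of $\gamma_k$, so $w_k\ne w$.
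\end{proof}

\begin{rem}
Some condition at high densities is needed in 1. Let $\beta$ be bounded, $d\ge3$ and $m=\delta_0$. Testing \eqref{weak} with $\varphi(x/\rho)$ and letting $\rho\to0$ shows that the atom persists, so no law density can exist.
\end{rem}

\subsection{The homogeneous case}

In this subsection $\Phi$ depends only on $r$. The threshold $r_*$ of \eqref{rstar} is finite exactly when $\beta$ is not monotone.

\begin{theo}\label{Threshold}
Suppose that Assumption \ref{A} holds.
\begin{enumerate}
\item Let $\beta$ be non-monotone and $m$ any probability measure. The solution of \eqref{SDE} is unique in law if and only if $m\le r_*dx$. Otherwise the conclusion of Theorem \ref{Main} 4.\ holds.
\item If $\beta$ is monotone and $m\in H^{-1}$, the solution is unique in law.
\end{enumerate}
\end{theo}

\begin{proof}
If $\beta$ is monotone, then $\cT=\cR$, and 2.\ follows from Theorem \ref{Main}. Bounded probability densities belong to $H^{-1}$. So for 1.\ we must show that a rigid flow exists if and only if $m\le r_*dx$.

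Suppose that $m=u_0dx$ with $u_0\le r_*$. On $[0,r_*[$ the function $\beta$ is non-decreasing and does not exceed any of its later values. Hence the curves of $g^-$ and $g^+$ coincide up to the point $(r_*,b_*)$, where $b_*=\beta(r_*-)$. If $b_*=0$, the constant flow $(u_0,0)$ is rigid. If $b_*>0$, the flow on the curve of $g^+$ satisfies $u\le r_*$ and $\eta\le b_*$ by Proposition \ref{Pmon}, so it is rigid.

Conversely, let $w$ be rigid, and let $\rho<\rho'$ satisfy $\beta(\rho)>\beta(\rho')$. By Lemma \ref{Lgeom}, each $(r,b)\in\cR$ satisfies
\[
\text{either}\quad r\le\rho,\ b\le\beta(\rho'),\qquad\text{or}\quad r\ge\rho',\ b\ge\beta(\rho).
\]
Let $E=\{u>\rho\}$, which has finite measure since $\rho>0$. Choose $\tau>0$ with $u_\tau\in L^2$. For $x_0\in\R^d$ put
\[
(z,\zeta)=w(\cdot,\cdot+x_0)-w,\qquad N(x_0)=\|1_E(\cdot,\cdot+x_0)-1_E\|_{L^1(Q_\tau)}.
\]
Since $\cR$ lies on a single curve, $z\zeta\ge0$. Lemma \ref{Lenergy} gives
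\[
(\rho'-\rho)\big(\beta(\rho)-\beta(\rho')\big)N(x_0)\le\iint_{Q_\tau}z\zeta\le\|z(\tau)\|_*^2\le|x_0|^2\|u_\tau\|_{L^2}^2 .
\]
Thus $N(x_0)\le kN(x_0/k)\to0$ as $k\to\infty$. So $E\cap Q_\tau$ is invariant under space translations up to null sets, and is therefore null. Letting $\tau\to0$ and taking the infimum over $\rho$, we get $u\le r_*$ a.e. Weak continuity at $t=0$ yields $m\le r_*dx$.
\end{proof}

We do not address uniqueness for monotone $\beta$ when $d\ge2$ and $m\notin H^{-1}$; see \cite{Pie} for the equation \eqref{PDE} with locally Lipschitz $\beta$. The next result includes the cubic non-linearities of phase transition models, and gives a density at every time.

\begin{cor}\label{Cor}
Instead of Assumption \ref{A}, suppose that $\Phi$ is continuous on $\R_+$ and that $\beta$ is unbounded. Let $m=u_0dx$ with $u_0$ bounded. Then \eqref{SDE} has a solution whose marginals all have densities, with $u\in L^\infty(Q)$. It is unique in law in this class if and only if $\|u_0\|_\infty\le r_*$.
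\end{cor}

\begin{proof}
There are arbitrarily large $r_1>\|u_0\|_\infty$ with $\beta(r_1)=\max_{[0,r_1]}\beta>0$. The coefficient $\Phi(\cdot\wedge r_1)$ satisfies Assumption \ref{A}, and $(r_1,\beta(r_1))$ is a pinched point of its tube. By \eqref{through} and Proposition \ref{Pmon}, all its solutions satisfy $u\le r_1$, at every time by weak continuity. They therefore solve the original equation.

Conversely, a solution with bounded density solves the truncated equation when $r_1$ is large. The thresholds of the truncated coefficients decrease to $r_*$ as $r_1\to\infty$. Now apply Theorems \ref{Main} and \ref{Threshold}.
\end{proof}

We end by showing that the completion in \eqref{compl} is needed.

\begin{prop}\label{Gap}
Suppose that Assumption \ref{A} holds and that $b_0:=\beta_<(r_0)<b_1:=\beta_>(r_0)$ for some $r_0>0$. If a flow starting from $m$ satisfies $\eta=\beta(u)$ a.e., then $m\le r_0dx$.
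\end{prop}

\begin{proof}
Fix $\tau>0$ with $u_\tau\in L^2$, and let $\gamma$ be a profile in $\cT$ through $w$. Let $B$ and $w^\ve$ be as in the proof of Proposition \ref{Pmon}, with $\mu=u_\tau$. By uniqueness, $w^\ve\wto w$.

Choose $b_0<b_0'<b_1'<b_1$, with $b_1'>\beta(r_0)$ if $\beta(r_0)<b_1$. Let $\vartheta$ be $0$ below $b_0'$, $1$ above $b_1'$, and affine in between. Every curve $\gamma(y,\cdot)$ contains the pinched segment $\{r_0\}\times[b_0,b_1]$. So, for small $\ve$, $\vartheta(B(y,r))$ does not depend on $y$. Write it as $j'(r)$, with $j(0)=0$. Testing the equation with $j'(u^\ve)$ gives
\[
\tfrac12(b_1'-b_0')\iint_{Q_\tau}|\nabla\vartheta(\eta^\ve)|^2\le\int j(u_\tau)\le1 .
\]
To justify this, first mollify $B$ in $y$, which leaves $j$ unchanged. Difference quotients in \eqref{fixed} then show that the solution belongs to $L^2(\tau,T;H^1)$. By the contraction estimate it converges in $L^2$ when the mollification is removed.

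Hence a weak limit point $f$ of $\vartheta(\eta^\ve)$ belongs to $L^2(\tau,T;H^1)$. Let $(\tilde u^\ve,\tilde\eta^\ve)$ be the point of parameter $u^\ve+\eta^\ve$ on the curve of $\gamma$. It differs from $w^\ve$ by $O(\ve)$ in $L^2$. By Lemma \ref{Lenergy}, the non-negative functions $D_\ve=(\tilde u^\ve-u)(\tilde\eta^\ve-\eta)$ tend to zero in $L^1$.

On $\{u>r_0\}$, the inequality $\tilde\eta^\ve<b_1'$ implies $D_\ve\ge(u-r_0)(b_1-b_1')$. So $f=1$ there, and likewise $f=0$ on $\{u<r_0\}$. On $\{u=r_0\}$ there are two cases.
\begin{itemize}
\item If $\beta(r_0)<b_1$, then $\vartheta(b)\le b/b_1'$ gives $f\le\beta(r_0)/b_1'<1$.
\item If $\beta(r_0)\ge b_1$, put $M=\Lambda r_0+1$. Then $(\tilde\eta^\ve-M)_+\le\Lambda D_\ve$ and $1-\vartheta(b)\le(M-b)_+/(M-b_1')$. So $1-f\le(M-\beta(r_0))/(M-b_1')<1$.
\end{itemize}
In either case $f$ omits an open subinterval of $]0,1[$. For a.e.\ $t$, the indicator of the set where $f(t,\cdot)$ lies above that interval then belongs to $H^1(\R^d)$, and so vanishes. Thus $u\le r_0$ a.e.\ on $Q_\tau$. Letting $\tau\to0$ concludes the proof.
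\end{proof}

\end{document}
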